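\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\bC}{\mathbb C}\newcommand{\bD}{\mathbb D}
\newcommand{\bG}{\mathbb G}\newcommand{\bT}{\mathbb T}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}\newcommand{\fD}{\mathfrak D}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\corank}{corank}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
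\numberwithin{equation}{section}

\begin{document}
\title[Uniqueness varieties on the symmetrized bidisk]{Uniqueness varieties of
tangential Nevanlinna--Pick problems on the symmetrized bidisk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Das, Kumar and Sau proved that the uniqueness variety of a minimal extremal
scalar Pick problem on the symmetrized bidisk $\bG$ contains a distinguished
variety through the nodes. We replace the inclusion by an equality, allow
matrix-valued tangential data, and determine which varieties occur. The
uniqueness set of an extremal problem with $N$ conditions is either $\bG$ or
the union of the nodes and a distinguished variety of degree at most $N$. A
distinguished variety $\cW$ that does not contain the royal variety arises in
this way if and only if
$$2\deg\cW-c(\cW)\le N,$$
where $c(\cW)$ counts the contacts of $\cW$ with the boundary circle of the
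royal variety. Minimal scalar problems attain the bound in every degree, but
scalar problems do not produce all the varieties that satisfy it.
\end{abstract}
\maketitle

\section{Introduction}
Pick's theorem \cite{Pick} answers two questions about interpolation by
holomorphic functions of modulus at most one on the unit disk $\bD$. A solution
exists when the Pick matrix is positive semi-definite, and it is unique when
this matrix is also singular. In two variables an extremal problem can have many
solutions, and one asks instead where they agree. For a minimal extremal problem
on the bidisk, Agler and McCarthy \cite[Theorem 4.1]{AM} showed that they agree
on a distinguished variety through the nodes. Agler, McCarthy and Stankus
\cite[Theorem 4.2]{AMS} added that the set of agreement is the zero set of a
toral polynomial, which is weaker than being distinguished. Scheinker \cite{Sch}
showed that it is a distinguished variety when there is a regular rational inner
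solution of large enough degree, and that every distinguished variety occurs for
some problem.

Our domain is the \emph{symmetrized bidisk}
$$\bG=\{(z_1+z_2,z_1z_2):z_1,z_2\in\bD\}.$$
Its distinguished boundary $b\bG$ is obtained by taking $z_1,z_2$ in the unit
circle $\bT$. We write $(s,p)$ for the coordinates and
$\cR=\{(s,p)\in\bC^2:s^2=4p\}$ for the \emph{royal variety}.

\begin{definition}
A \emph{Pick problem with $N$ conditions} is a list
$\fD=\{(\lambda_j,x_j,y_j):1\le j\le N\}$ with $\lambda_j\in\bG$,
$x_j\in\bC^m$ and $y_j\in\bC^n$. Nodes may be repeated, but the vectors $x_j$
attached to any one node are linearly independent. The set of nodes is denoted by
$\Lambda$. A \emph{solution} is a holomorphic $n\times m$ matrix function $\Psi$
on $\bG$ with $\|\Psi\|_\infty\le1$ and $\Psi(\lambda_j)x_j=y_j$ for all $j$.
A solvable problem is \emph{extremal} if no solution has norm less than one. An
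extremal problem is \emph{minimal} if no proper subproblem is extremal. The
\emph{uniqueness set} $\cU$ consists of those $\lambda\in\bG$ for which there is
a vector $x\ne0$ such that $\Psi(\lambda)x$ is the same for all solutions.
\end{definition}

The \emph{scalar} problem is the case $m=n=1$, $x_j=1$, and then $\cU$ is the
set on which all solutions agree. Prescribing matrix values at $k$ nodes is a
problem with $mk$ conditions. A solvable problem that is not extremal has
$\cU=\Lambda$, because a solution of norm less than one can be perturbed by
small polynomials vanishing on $\Lambda$.

\begin{definition}
A \emph{distinguished variety} is an algebraic curve $\cW\subset\bC^2$ such that
every irreducible component meets $\bG$ and $\cW\cap\partial\bG\subset b\bG$.
Its degree is the total degree of its reduced equation. If
$\cR\not\subset\cW$, we put
$$c(\cW)=\sum_{\zeta\in\bT}\mult_{(2\zeta,\zeta^2)}\cW,\qquad
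\kappa(\cW)=2\deg\cW-c(\cW),$$
where $\mult$ denotes the multiplicity of a point on the curve (zero off the
curve, one at a smooth point). We call $c(\cW)$ the \emph{contact number}.
\end{definition}

We shall see that $\deg\cW\le\kappa(\cW)\le2\deg\cW$. The upper value is taken
when $\cW$ misses the circle $\cR\cap b\bG$.

Das, Kumar and Sau \cite[Theorem 1.4]{DKS} proved that for a minimal extremal
scalar problem on $\bG$, the solutions agree on a distinguished variety that
contains the nodes. Our first main result strengthens and extends their theorem.

\begin{thm}\label{T:Main}
Let $\fD$ be an extremal Pick problem with $N$ conditions such that
$\cU\neq\bG$. Then there is a distinguished variety $\cW$ with
$$\cU=\Lambda\cup(\cW\cap\bG).$$
Moreover:
\begin{enumerate}
\item[(i)] The conditions whose nodes lie on $\cW$ form an extremal problem. In
particular, $\cU=\cW\cap\bG$ if $\fD$ is minimal.
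\item[(ii)] We have $\deg\cW\le N$. If $\cR\not\subset\cW$, then
$\kappa(\cW)\le N$.
\item[(iii)] At each point of $\bG\setminus\cU$, the values of the solutions
fill a set with non-empty interior in the $n\times m$ matrices.
\end{enumerate}
\end{thm}

The variety $\cW$ is determined by $\cU$, and we call it the \emph{uniqueness
variety} of $\fD$. For $N=2$, part (ii) leaves only lines, conics with contact
number two, and $\cR$. This agrees with the list of two-point problems with more
than one solution found by Kosi\'nski and Zwonek \cite[Section 5]{KZ}.

It was shown in \cite[Theorem 2.10]{DKS2} that every irreducible distinguished
variety is the uniqueness variety of some scalar problem, with a number of nodes
that depends on an auxiliary inner function. Our second main result gives the
exact number of tangential conditions that a variety requires.

\begin{thm}\label{T:Converse}
Let $\cW$ be a distinguished variety that does not contain $\cR$. Then $\cW$ is
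the uniqueness variety of a Pick problem with $N$ conditions if and only if
$\kappa(\cW)\le N$. The nodes can be chosen distinct and on $\cW$. If $\cW$ is
irreducible and $N=\kappa(\cW)$, then the problem is minimal.
\end{thm}

The royal variety itself requires exactly two conditions, so the least number of
conditions is now known for every irreducible distinguished variety. We do not
determine it for reducible varieties containing $\cR$. For those we prove only
the bound $\deg\cW\le N$, which is attained for every $N\ge2$. Section
\ref{S:Examples} shows that the sharper bound can fail in their presence. It also
shows that minimal scalar problems attain $\kappa(\cW)=N$ in every degree, and
that the sufficiency in Theorem \ref{T:Converse} is false if only scalar data are
allowed.

For matrix problems one can also ask how much of $\Psi(\lambda)$ is determined.
Let $\cV(\lambda)$ be the affine hull of the values of the solutions at
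$\lambda$. We shall see that it is a complex affine space.

\begin{thm}\label{T:Levels}
For a solvable Pick problem with $N$ conditions and an integer $k\ge0$, the set
$\{\lambda\in\bG:\dim_{\bC}\cV(\lambda)\le k\}$ is either $\bG$, or a finite
set, or the union of a finite set and the part in $\bG$ of a distinguished
variety of degree at most $N$.
\end{thm}

For $k=0$ this describes the set on which all the matrix solutions coincide.

The proofs start from a positive certificate of solvability of maximal rank. The
idea of reading uniqueness from such certificates appears in \cite{AM3}, and the
family of solutions attached to a certificate is that of Ball and Trent
\cite{BT}. In \cite[Theorem 4.3]{DKS}, following \cite{BPSR}, one admissible
kernel produces one numerical contraction. We iterate a version of this step by
the facial reduction method of Borwein and Wolkowicz \cite{BW}. The result is a
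linear pencil that detects the whole uniqueness set, and the bound on $\kappa$ is
a dimension count for that pencil.

\section{Distinguished varieties and their contact numbers}
A square matrix $F$ is a \emph{numerical contraction} if its numerical radius
$\nu(F)$ is at most one. Put
$\cW_F=\{(s,p):\det(F^*+pF-sI)=0\}$. The following result refines work of Pal and
Shalit \cite{PS}.

\begin{thm}[{\cite[Proposition 2.2, Theorem 2.5 and Remark 2.6]{DKS}}]\label{T:DKS}
If $F$ is a numerical contraction, then any non-empty union of irreducible
components of $\cW_F$ that meet $\bG$ is a distinguished variety. If $\nu(F)<1$,
every component meets $\bG$. Every distinguished variety is $\cW_F$ for some
numerical contraction $F$.
\end{thm}

We use homogeneous coordinates $\xi=(t,\sigma,p)\in\bC^3$ and identify
$\lambda=(s,p)$ with $(1,s/2,p)$. Put
$$\xi^*=(\bar p,\bar\sigma,\bar t),\qquad
\Delta_F(\xi)=\det(2\sigma I-tF^*-pF).$$
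Thus $\cW_F$ is the affine zero set of $\Delta_F$, and
$\Delta_F(\xi^*)=\overline{\Delta_F(\xi)}$.

\begin{lemma}\label{L:HV}
Let $g$ be a form of degree $d\ge1$ in which $\sigma^d$ has coefficient $2^d$.
Suppose that for each $\zeta\in\bT$ all roots of
$\sigma\mapsto g(\zeta,\sigma,\bar\zeta)$ lie in $[-1,1]$. Then $g=\Delta_F$ for
a $d\times d$ numerical contraction $F$. In particular, up to a constant, this
holds for every non-constant factor of $\Delta_{F'}$, where $F'$ is any numerical
contraction.
\end{lemma}
\begin{proof}
Substitute $t=u+iv$ and $p=u-iv$. For real $u,v$ the roots in $\sigma$ are real,
so $g$ is a real hyperbolic form in $(\sigma,u,v)$. The Helton--Vinnikov theorem
\cite{HV,LPR} says that such a form equals $2^d\det(\sigma I-uA-vB)$ with real
symmetric $d\times d$ matrices $A,B$. Then $g=\Delta_F$ for $F=A+iB$. The roots
in the statement are the eigenvalues of $\operatorname{Re}(\bar\zeta F)$, so
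$\nu(F)\le1$. The same description of the roots gives the last assertion.
\end{proof}

For a $d\times d$ numerical contraction $F$ and $\zeta\in\bT$, put
$$\Theta(\omega)=F-2\omega I+\omega^2F^*,\qquad
\xi_\zeta=(1,\bar\zeta,\bar\zeta^2).$$
The points $\xi_\zeta$ make up $\cR\cap b\bG$, and
$-\bar\zeta\,\Theta(\zeta)=2I-\bar\zeta F-\zeta F^*\ge0$.

\begin{lemma}\label{L:Contact}
The order of vanishing of $\Delta_F$ at $\xi_\zeta$ is $\dim\ker\Theta(\zeta)$.
If $\cR\not\subset\cW_F$, the spaces $\ker\Theta(\zeta)$, $\zeta\in\bT$, are
linearly independent.
\end{lemma}
\begin{proof}
At $\xi_\zeta$ the matrix defining $\Delta_F$ is the normal matrix
$-\bar\zeta^2\Theta(\zeta)$. The order of vanishing of a determinant is at least
the corank. Varying $\sigma$ alone shows that here it is equal to the corank.

By the matrix Fej\'er--Riesz theorem \cite{Ros},
$-\bar\zeta\,\Theta(\zeta)=B(\zeta)^*B(\zeta)$ on $\bT$ for a $d\times d$ pencil
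$B(\omega)=B_0+\omega B_1$. If $\cR\not\subset\cW_F$, then some $B(\omega_0)$,
$\omega_0\in\bT$, is invertible. The spaces $\ker\Theta(\zeta)=\ker B(\zeta)$,
$\zeta\ne\omega_0$, are then eigenspaces of $B(\omega_0)^{-1}B_1$ for the distinct
numbers $(\omega_0-\zeta)^{-1}$.
\end{proof}

Let $g$ be a factor of some $\Delta_F$ that does not vanish identically on $\cR$.
Let $c(g)$ be the sum of its orders of vanishing at the points $\xi_\zeta$, and
put $\kappa(g)=2\deg g-c(g)$. Then $\kappa$ is additive under products, and
$\kappa(g)\ge\deg g$ by the two lemmas. Hence
\begin{equation}\label{E:mono}
\deg\cW\le\kappa(\cW)\le\kappa(g)
\end{equation}
for every distinguished variety $\cW$ on which $g$ vanishes.

\section{Realizations and the values of the solutions}
For a unitary $\tau$ on a Hilbert space $\cM$ and $\lambda=(1,\sigma,p)\in\bG$,
put
$$\varphi_\lambda=(p\tau-\sigma)(I-\sigma\tau)^{-1}.$$
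This is a strict contraction, by \cite[Theorem 2.1]{AY}. A contraction
$U=[U_{ik}]:\bC^m\oplus\cM\to\bC^n\oplus\cM$ defines the holomorphic function
\begin{equation}\label{E:real}
\Psi(\lambda)=U_{11}+U_{12}\varphi_\lambda(I-U_{22}\varphi_\lambda)^{-1}U_{21}.
\end{equation}
We have $\Psi(\lambda)x=y$ if and only if $U(x,\varphi_\lambda v)=(y,v)$ for some
$v$. In particular $\|\Psi\|_\infty\le1$. Likewise, $\Psi(\lambda)^*y=x$ if and
only if $U^*(y,\varphi_\lambda^*v)=(x,v)$ for some $v$.

\begin{thm}[{\cite{AYR,BS}; see \cite[Theorem 3.1]{DKS}}]\label{T:Real}
Every holomorphic $n\times m$ matrix function on $\bG$ of norm at most one has
the form \eqref{E:real} with $\tau$ and $U$ unitary.
\end{thm}

Fix a problem $\fD$ with nodes $\lambda_j=(1,\sigma_j,p_j)$. Let $H=\bC^N$ with
standard basis $e_j$, and put
$$S=\diag(\sigma_j),\quad P=\diag(p_j),\quad Xe_j=x_j,\quad Ye_j=y_j.$$
For a vector space $L$, write $L[\omega]_k$ for the polynomials
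$a=a_0+\omega a_1+\dots+\omega^ka_k$ with coefficients in $L$. We identify
$H[\omega]_1$ with $H\oplus H$, and define $G_0,G_1:H\to H[\omega]_1$ by
$$G_0=I-\omega S,\qquad G_1=\omega P-S.$$
Call a Hermitian operator $Q=[Q_{ik}]_{i,k=0}^1$ on $H[\omega]_1$
\emph{compatible} if
$$Q_{00}=Q_{11}\quad\text{and}\quad
\cL(Q):=G_0^*QG_0-G_1^*QG_1=X^*X-Y^*Y.$$
Call it \emph{feasible} if in addition $Q\ge0$.

A \emph{model} is a pair $(V,\tau)$, where $\tau$ is a unitary on a Hilbert space
$\cM$ and $V:H\to\cM$ is linear. We extend $V$ to polynomials by
$Va=\sum_k\tau^kVa_k$. The model \emph{represents} $Q$ if
$\langle Qa,a\rangle=\|Va\|^2$ for $a\in H[\omega]_1$.

\begin{lemma}\label{L:Model}
\textup{(a)} If $\Psi$ is a solution, with $\tau,U$ as in Theorem \ref{T:Real},
then there is a model $(V,\tau)$ of a feasible operator such that
\begin{equation}\label{E:lurk}
U(Xh,VG_1h)=(Yh,VG_0h)\qquad(h\in H).
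\end{equation}
\textup{(b)} Every feasible $Q$ has a finite-dimensional model with
\begin{equation}\label{E:free}
\{a\in H[\omega]_2:Va=0\}=\ker Q+\omega\ker Q.
\end{equation}
For this model, \eqref{E:lurk} defines an isometry between two subspaces, and
each contraction $U$ extending it gives a solution by \eqref{E:real}.
\end{lemma}
\begin{proof}
In any model $VG_0e_j=(I-\sigma_j\tau)Ve_j$ and
$VG_1e_j=\varphi_{\lambda_j}VG_0e_j$. For (a), choose $v_j$ with
$U(x_j,\varphi_{\lambda_j}v_j)=(y_j,v_j)$ and put
$Ve_j=(I-\sigma_j\tau)^{-1}v_j$. This gives \eqref{E:lurk}, and feasibility
follows by taking norms.

For (b), let $\cM_1=H[\omega]_1/\ker Q$ with the inner product given by $Q$, and
let $Vh=[h]$ for $h\in H$. Since $Q_{00}=Q_{11}$, the map $[h]\mapsto[\omega h]$
is an isometry of $VH$ into $\cM_1$. Let $\cK$ be a copy of $\cM_1\ominus VH$.
Extend the isometry to a unitary $\tau$ on $\cM=\cM_1\oplus\cK$ that maps
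$\cM_1\ominus VH$ onto $\cK$. This model represents $Q$.

Suppose that $a\in H[\omega]_2$ and $Va=0$. Then $\tau[a_1+\omega a_2]\in\cM_1$,
so $[a_1+\omega a_2]=[h]$ for some $h\in H$. Therefore
$$a=(a_0+\omega h)+\omega(a_1-h+\omega a_2)$$
with both brackets in $\ker Q$. The other inclusion in \eqref{E:free} is clear.
The last assertion follows from compatibility and the first sentence of the
proof.
\end{proof}

Assume from now on that $\fD$ is solvable. Fix a feasible $Q$ of \emph{maximal
rank} and a model $(V,\tau)$ of it as in Lemma \ref{L:Model}(b). Put
$$E=\ker Q,\qquad E^+=E+\omega E.$$
The feasible operators form a convex set, so all of them vanish on $E$. Hence
every model of a feasible operator vanishes on $E^+$. For $\xi=(t,\sigma,p)$
define $\ell_\xi:H\to H[\omega]_2$ by
\begin{align*}
\ell_\xi&=(t-\sigma\omega)G_1-(p\omega-\sigma)G_0\\
&=(\sigma I-tS)+\omega(tP-pI)+\omega^2(pS-\sigma P),
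\end{align*}
and put
$$\cC(\xi)=\{h:\ell_\xi h\in E^+\},\qquad
\cC_0=\{h:G_0h\in E,\ G_1h\in E,\ Xh=0\}.$$
Then $\cC_0\subset\cC(\xi)$, and $Y\cC_0=0$ by compatibility. Let
$$r(\xi)=\dim\cC(\xi)-\dim\cC_0.$$

\begin{proposition}\label{P:Values}
For $\lambda\in\bG$, the spaces $X\cC(\lambda)$ and $Y\cC(\lambda^*)$ have
dimensions $r(\lambda)$ and $r(\lambda^*)$. The space $\cV(\lambda)$ consists of
the matrices $M$ such that
\begin{equation}\label{E:constraints}
MXh=Yh\ \ (h\in\cC(\lambda)),\qquad M^*Yh=Xh\ \ (h\in\cC(\lambda^*)).
\end{equation}
It has dimension $(m-r(\lambda))(n-r(\lambda^*))$, and the values of the
solutions have non-empty interior in it.
\end{proposition}
\begin{proof}
From the first formula for $\ell_\xi$ we get
\begin{equation}\label{E:impl}
\begin{aligned}
h\in\cC(\lambda)&\ \Longrightarrow\ VG_1h=\varphi_\lambda VG_0h,\\
h\in\cC(\lambda^*)&\ \Longrightarrow\ VG_0h=\varphi_\lambda^*VG_1h.
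\end{aligned}
\end{equation}
These implications hold in every model of a feasible operator. In the fixed
model they are equivalences, by \eqref{E:free}. By Lemma \ref{L:Model}(a) and
\eqref{E:impl}, the value of every solution satisfies \eqref{E:constraints}.

Recall that $\|Xh\|^2-\|Yh\|^2=\|VG_0h\|^2-\|VG_1h\|^2$ and
$\|\varphi_\lambda\|<1$. If $h\in\cC(\lambda)$ and $Xh=0$, or if
$h\in\cC(\lambda^*)$ and $Yh=0$, it follows that $VG_0h=VG_1h=0$ and
$h\in\cC_0$. This proves the first assertion. It also shows that
\eqref{E:constraints} defines an affine space of the stated dimension.

Let $\cD$ and $\cD'$ be the initial and final spaces of the isometry
\eqref{E:lurk}, and let $U_0$ be its extension by zero. For each contraction
$Z:\cD^\perp\to\cD'^\perp$, the operator $U=U_0+Z$ gives a solution $\Psi_Z$.
With $\Phi=0\oplus\varphi_\lambda:\bC^n\oplus\cM\to\bC^m\oplus\cM$, we have
$$\langle\Psi_Z(\lambda)x,y\rangle
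=\langle U(I-\Phi U)^{-1}(x,0),(y,0)\rangle.$$
The derivative of this expression at $Z=0$ is
$Z\mapsto\langle Z\hat x,\hat y\rangle$, where
$$\hat x=(I-\Phi U_0)^{-1}(x,0),\qquad \hat y=(I-\Phi^*U_0^*)^{-1}(y,0).$$
If $\hat x\in\cD$, say $\hat x=(Xh,VG_1h)$, then
$(x,0)=(Xh,VG_1h-\varphi_\lambda VG_0h)$, and so $x\in X\cC(\lambda)$. In the same
way $\hat y\in\cD'$ forces $y\in Y\cC(\lambda^*)$. Thus the projections of the
vectors $\hat x$ to $\cD^\perp$ span at least $m-r(\lambda)$ dimensions, and those
of the vectors $\hat y$ to $\cD'^\perp$ span at least $n-r(\lambda^*)$.
Consequently $Z\mapsto\Psi_Z(\lambda)$ is a submersion at $0$ into the affine
space \eqref{E:constraints}.
\end{proof}

The kernel $E$ also locates the conditions that are responsible for extremality.

\begin{lemma}\label{L:Support}
Let $J\subset\{1,\dots,N\}$ and suppose that $E\subset\bC^J[\omega]_1$. If $\fD$
is extremal, then $J$ is non-empty and the subproblem indexed by $J$ is extremal.
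\end{lemma}
\begin{proof}
Suppose that the subproblem has a solution $\Psi$ of norm less than one, taking
$\Psi=0$ if $J$ is empty. Choose a matrix polynomial $\Psi_1$ with
$\Psi_1(\lambda_j)x_j=e_j$ for $j\in J$. For small $\epsilon>0$ the column with
entries $\Psi$ and $\epsilon\Psi_1$ has norm at most one. By Lemma
\ref{L:Model}(a) there is $Q_1\ge0$, supported on $\bC^J[\omega]_1$ and with equal
diagonal blocks, such that $\cL(Q_1)$ and $X^*X-Y^*Y-\epsilon^2I$ have the same
$J\times J$ block.

Now $\cL(\Gamma\oplus\Gamma)=\Gamma-P^*\Gamma P$ is the entrywise product of
$\Gamma$ with the matrix $[1-\bar p_ip_j]$, which has no zero entries. So there is
a Hermitian $\Gamma$ that makes $Q_2=Q_1+\Gamma\oplus\Gamma$ compatible, and its
$J\times J$ block is diagonal and positive definite. Thus $Q_2$ is positive
definite on $E$. Since $Q$ vanishes on $E$ and is positive definite on $E^\perp$,
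the compatible operator $(1-\eta)Q+\eta Q_2$ is positive definite for small
$\eta>0$. Adding a small operator $\Gamma'\oplus\Gamma'$ makes it feasible for the
data $(\lambda_j,x_j,(1+\epsilon')y_j)$, for some $\epsilon'>0$. By Lemma
\ref{L:Model}(b), $\fD$ is not extremal.
\end{proof}

\section{A linear pencil attached to a Pick problem}
For a polynomial $a=a_0+\omega a_1+\omega^2a_2$, put
$$a\cdot\xi=pa_0+\sigma a_1+ta_2,\qquad a\cdot\Xi=Pa_0+Sa_1+a_2.$$
The $j$th coordinate of $a\cdot\Xi$ is the $j$th coordinate of $a\cdot\lambda_j$.
Let $L\subset H$ be the span of all coefficients of elements of $E$, and define
$$\cE=\{a\in E^+:a\cdot\Xi=0\},\qquad
T(\xi):\cE\to L,\quad T(\xi)a=a\cdot\xi.$$

\begin{lemma}\label{L:Koszul}
Let $\xi\ne0$. Then $\ell_\xi$ maps $\cC(\xi)$ into $\ker T(\xi)$ and is injective
on $\cC_0$. If $\xi$ is not proportional to a node, then $\ell_\xi$ is a bijection
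of $\cC(\xi)$ onto $\ker T(\xi)$.
\end{lemma}
\begin{proof}
The $j$th coordinates of the three coefficients of $\ell_\xi h$ form $h_j$ times
the cross product of $(p,\sigma,t)$ and $(p_j,\sigma_j,1)$. The equations
$a\cdot\xi=a\cdot\Xi=0$ say that, for each $j$, the $j$th coordinates of the
coefficients of $a$ are annihilated by these two vectors. This proves everything
but injectivity on $\cC_0$. If $\ell_\xi h=0$, then $h$ is supported on the indices
of a single node. If also $Xh=0$, then $h=0$ by the linear independence of the
vectors $x_j$ at that node.
\end{proof}

Note that for $\lambda\in\bG$ the point $\lambda^*$ is never proportional to a
node, since $\bar pp_j\neq1$. The next theorem is where the maximality of $Q$
produces distinguished varieties.

\begin{thm}\label{T:Pencil}
There are a numerical contraction $F$ on $L$ and a linear map $\iota:L\to\cE$ such
that $\det(T(\xi)\iota)$ is a non-zero constant multiple of $\Delta_F(\xi)$.
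\end{thm}
\begin{proof}
We build a chain of subspaces from $0$ to $E$. Let $E'\subsetneq E$ be given.
Consider the cone of positive semi-definite operators that vanish on $E'$. Its
relative interior consists of those with kernel exactly $E'$, so it misses the
affine space of compatible operators. By separation \cite[Theorem 11.2]{Roc},
there is a Hermitian $R$ such that $\tr(R\,\cdot)$ is constant on the affine space
and strictly larger on the relative interior. The constant is $0$, because the
cone contains all positive multiples of the compatible operator $Q$. Hence the
compression $R'$ of $R$ to $E'^\perp$, extended by zero, satisfies $R'\ge0$,
$R'\ne0$ and $\tr(R'Q)=0$. It follows that
$$E'\subsetneq E'':=E'\oplus\ran R'\subset E.$$

Since $R$ annihilates the differences of compatible operators, there are Hermitian
$K,K'$ with $R=G_0KG_0^*-G_1KG_1^*+(K'\oplus-K')$. Therefore
\begin{gather*}
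R_{00}+R_{11}=K-PKP^*,\\
R_{01}=SKP^*-KS^*,\qquad R_{10}=PKS^*-SK.
\end{gather*}
Because $S$ and $P$ commute, these formulas give
\begin{equation}\label{E:syz}
PR_{01}+S(R_{00}+R_{11})+R_{10}=0.
\end{equation}

Let $L'\subset L''$ be the spans of the coefficients of $E'$ and $E''$, and let
$M=L''\ominus L'$. For $h\in M$, both $h$ and $\omega h$ are orthogonal to $E'$,
so $R(h)$ and $R(\omega h)$ lie in $E''$. Put
$$\iota h=R(\omega h)+\omega R(h)
=R_{01}h+\omega(R_{00}+R_{11})h+\omega^2R_{10}h.$$
Then $\iota h\in\cE$ by \eqref{E:syz}, and $T(\xi)\iota h\in L''$. Let $B$ and $C$
be the compressions of $R_{00}+R_{11}$ and $R_{01}$ to $M$. The compression of
$T(\xi)\iota$ to $M$ is $\sigma B+pC+tC^*$.

For $h\in M$ we have
$\langle Bh,h\rangle=\langle R'h,h\rangle+\langle R'(\omega h),\omega h\rangle$.
If this vanishes, then $h$ and $\omega h$ are orthogonal to $\ran R'$, so
$h\perp L''$ and $h=0$. Thus $B>0$. Testing $R'$ on $h+\zeta\omega h$ for
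$\zeta\in\bT$ gives $2|\langle Ch,h\rangle|\le\langle Bh,h\rangle$. So
$F'=-2B^{-1/2}CB^{-1/2}$ is a numerical contraction on $M$, and
$$\sigma B+pC+tC^*=\tfrac12B^{1/2}(2\sigma I-tF'^*-pF')B^{1/2}.$$

Start with $E'=0$ and repeat until $E$ is reached. The successive spaces $M$
decompose $L$, and this defines $\iota$ on all of $L$. The operator $T(\xi)\iota$
is block triangular for the decomposition. Take $F$ to be the direct sum of the
matrices $F'$.
\end{proof}

\section{Uniqueness varieties -- proofs of Theorems \ref{T:Main},
\ref{T:Converse} and \ref{T:Levels}}
Put $l=\dim L$, $r_0=\dim\cE-l-\dim\cC_0$, and
$\corank T(\xi)=l-\operatorname{rank}T(\xi)$. By Lemma \ref{L:Koszul},
\begin{equation}\label{E:r}
r(\xi)=r_0+\corank T(\xi)
\end{equation}
whenever $\xi$ is not proportional to a node. By Theorem \ref{T:Pencil}, the
generic value of $r$ is $r_0$. Since $\cC(\xi)$ is the kernel of a map depending
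linearly on $\xi$, we have $r\ge r_0\ge0$ everywhere.

\subsection{The structure of the uniqueness set}

\begin{proof}[Proof of Theorem \ref{T:Levels}]
The conditions $r(\lambda)\ge i$ and $r(\lambda^*)\ge i$ are given by the
vanishing of minors, which are polynomials in $\lambda$ and in $\bar\lambda$
respectively. So both conditions define algebraic sets. By Proposition
\ref{P:Values}, the set in the theorem is the part in $\bG$ of an algebraic set.
It is all of $\bG$ if $k\ge(m-r_0)(n-r_0)$.

Otherwise it lies in $\Lambda\cup\cW_F$, with $F$ as in Theorem \ref{T:Pencil},
because $r(\lambda)=r(\lambda^*)=r_0$ elsewhere. Its one-dimensional components
are therefore components of $\cW_F$. Now apply Theorem \ref{T:DKS} and note that
$\deg\Delta_F=l\le N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Main}]
By Proposition \ref{P:Values}, $r(\lambda)>0$ implies $\lambda\in\cU$. Since
$\cU\ne\bG$, we get $r_0=0$, that is, $\dim\cE=l+\dim\cC_0$.

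\emph{The variety.} Fix bases. Let $T_I(\xi)$ be the $l\times l$ minors of
$T(\xi)$, and let $\alpha_I(\xi)$ be the complementary maximal minors of
$\ell_\xi:\cC_0\to\cE$, with the usual signs. By Lemma \ref{L:Koszul} the
$\alpha_I$ have no common zero in $\bC^3\setminus\{0\}$. At each $\xi\ne0$, either
all $T_I(\xi)$ vanish or $\ker T(\xi)=\ell_\xi\cC_0$. In the second case the two
families of minors are Pl\"ucker coordinates of the same subspace. In both cases
there is a unique number $\delta(\xi)$ with
$$T_I(\xi)=\delta(\xi)\alpha_I(\xi)\qquad\text{for all }I.$$
The function $\delta$ is holomorphic and homogeneous on $\bC^3\setminus\{0\}$. By
Hartogs' theorem it is a form, and
$$\deg\delta=l-\dim\cC_0\le N.$$
It vanishes exactly where $T(\xi)$ is not onto, and its order of vanishing is at
least $\corank T(\xi)$. By Theorem \ref{T:Pencil} and the Cauchy--Binet formula,
$\delta$ divides $\Delta_F$. By Lemma \ref{L:HV}, its zero set is invariant under
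$\xi\mapsto\xi^*$.

Let $\cW$ be the union of the components of $\{\delta=0\}$ that meet $\bG$. It is
empty or distinguished, by Theorem \ref{T:DKS}, and its degree is at most $N$. Let
$\lambda\in\bG\setminus\Lambda$. If $\lambda\in\cW$, then $r(\lambda)>0$ by
\eqref{E:r}, so $\lambda\in\cU$. If $\lambda\notin\cW$, then
$r(\lambda)=r(\lambda^*)=0$, and the values at $\lambda$ have non-empty interior
in the $n\times m$ matrices. This proves the formula for $\cU$ and part (iii).

\emph{Part \textup{(i)}.} For every $a\in\cE$, the $j$th coordinate of
$T(\lambda_j)a$ is zero. If $\lambda_j\notin\cW$, then $T(\lambda_j)$ is onto, so
the $j$th coordinate vanishes on $L$. Thus Lemma \ref{L:Support} applies with
$J=\{j:\lambda_j\in\cW\}$. This proves (i) and shows that $\cW$ is not empty.

\emph{Part \textup{(ii)}.} Suppose that $\cR\not\subset\cW$, and let $\zeta\in\bT$.
Since $a\cdot\xi_\zeta=\bar\zeta^2a(\zeta)$, every vector in the range of
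$T(\xi_\zeta)$ has the form $e(\zeta)$ with $e\in E$. Write $e=u_0+\omega u_1$,
where $u_0,u_1\in L$. From $Vu_0+\tau Vu_1=0$ we get
$V(e(\zeta))=(\zeta-\tau)Vu_1$. Hence
\begin{equation}\label{E:range}
V(\ran T(\xi_\zeta))\subset(\zeta-\tau)VL.
\end{equation}
For some $\zeta$ we have $\delta(\xi_\zeta)\ne0$, and then \eqref{E:range} reads
$VL\subset(\zeta-\tau)VL$. Comparing dimensions gives equality, so $VL$ is
invariant under $\tau$. Thus $\tau$ restricts to a unitary on $VL$.

By \eqref{E:range} again, for every $\zeta\in\bT$ the corank of $T(\xi_\zeta)$ is
at least the multiplicity of $\zeta$ as an eigenvalue of this unitary. Summing
over $\zeta$ gives
$$\dim VL\le c(\delta).$$
Also, $V$ maps $L[\omega]_2$ onto $VL$, with kernel $E^+$ by \eqref{E:free}. So
$\dim E^+=3l-\dim VL$. Finally, $\cE$ is the kernel of a linear map from $E^+$ to
$\bC^N$. Therefore
\begin{align*}
N\ge\dim E^+-\dim\cE&=2l-\dim\cC_0-\dim VL\\
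&\ge2\deg\delta-c(\delta)=\kappa(\delta),
\end{align*}
and \eqref{E:mono} finishes the proof.
\end{proof}

\subsection{Prescribing the variety}
Let $\cW$ be a distinguished variety of degree $d$ that does not contain $\cR$. By
Theorem \ref{T:DKS} and Lemma \ref{L:HV}, the reduced equation of each component
has the form $\Delta_{F_i}$ for a numerical contraction $F_i$. In this subsection
$F$ is the $d\times d$ matrix $\bigoplus_iF_i$. Put
$$\cS=\{a\in\bC^d[\omega]_2:a(\zeta)\perp\ker\Theta(\zeta)
\text{ for all }\zeta\in\bT\}.$$
By Lemma \ref{L:Contact}, these are $c(\cW)$ linear conditions, and they are
independent even on constant polynomials. The space $\cS$ contains the
$d$-dimensional space $\Theta\bC^d$ of polynomials $\Theta(\omega)b$, $b\in\bC^d$.
Hence
$$\dim(\cS/\Theta\bC^d)=\kappa(\cW).$$
Note also that
\begin{equation}\label{E:Theta}
(\Theta b)\cdot\xi=-(2\sigma I-tF^*-pF)b.
\end{equation}

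\begin{lemma}\label{L:Nodes}
Let $N\ge\kappa(\cW)$. There are distinct points
$\lambda_1,\dots,\lambda_N\in\cW\cap\bG$, avoiding any given finite set, and an
injective map $A:\bC^d\to\bC^N$ such that
\begin{enumerate}
\item[(a)] $AF^*+PAF=2SA$;
\item[(b)] if $a\in\cS$ and $(Aa)\cdot\Xi=0$, then $a\in\Theta\bC^d$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\kappa$ is additive and the conclusion passes to direct sums, we may assume
that $\cW$ is irreducible. For all but finitely many $p$, the matrix $F^*+pF$ has
$d$ distinct eigenvalues. So some row $u(\lambda)$ of the adjugate of
$sI-F^*-pF$ is non-zero at all but finitely many points of $\cW$. On $\cW$ it
satisfies $u(\lambda)(sI-F^*-pF)=0$. For generic $p$, the rows $u(\lambda)$ at the
$d$ points of $\cW$ above $p$ form a basis. In particular the functionals
$u(\lambda)$, $\lambda\in\cW$, separate the points of $\bC^d$.

The functionals $a\mapsto u(\lambda)(a\cdot\lambda)$, $\lambda\in\cW$, vanish on
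$\Theta\bC^d$ by \eqref{E:Theta}. They separate the points of $\cS/\Theta\bC^d$.
Indeed, every class has a representative with $a_1=0$. If all the functionals
vanish on it, then $pa_0+a_2=0$ for generic $p$, so $a=0$.

Both spaces have dimension at most $N$, by \eqref{E:mono}. So for each of them, the
$N$-tuples of points whose functionals already separate it form a non-empty
Zariski open subset of $\cW^N$. The variety $\cW^N$ is irreducible, and
$(\cW\cap\bG)^N$ is Zariski dense in it. We can therefore choose one tuple in
$(\cW\cap\bG)^N$ that works for both spaces and consists of distinct points outside
the given finite set. Let $A$ be the matrix with rows $u(\lambda_j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Converse}]
Necessity is Theorem \ref{T:Main}(ii). For sufficiency, take the nodes and the map
$A$ from Lemma \ref{L:Nodes}.

\emph{The data.} Choose a complement $H'$ of $A\bC^d$ in $H$, and write each
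$H$-valued polynomial as $a=Aa'+a''$ with $a''$ having coefficients in $H'$. Let
$\Pi_\zeta$ be the orthogonal projection onto $\ker\Theta(\zeta)$, which is zero
for all but finitely many $\zeta\in\bT$. Put
$$V_0a=\big((\Pi_\zeta a'(\zeta))_{\zeta\in\bT},\ a''(1),\ a''(-1)\big).$$
With the diagonal unitary that multiplies these components by $\zeta$, $1$ and
$-1$, this is a finite-dimensional model. It represents an operator $Q_0\ge0$, and
\begin{equation}\label{E:Q0}
\ker Q_0+\omega\ker Q_0\subset A\cS,\qquad V_0(A\Theta b)=0\quad(b\in\bC^d).
\end{equation}
Take $m=n=N$, $X=\rho I$ and $Y=(\rho^2I-\cL(Q_0))^{1/2}$ with $\rho$ large. Then
$Q_0$ is feasible, so this problem is solvable. Since $X$ is injective, $\cC_0=0$.
We claim that its space $\cE$ equals $A\Theta\bC^d$.

\emph{Proof of the claim.} Since $E\subset\ker Q_0$, the inclusion
$\cE\subset A\Theta\bC^d$ follows from \eqref{E:Q0} and Lemma \ref{L:Nodes}(b).

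For the reverse inclusion, let $K$ solve $K-PKP^*=AA^*$, and put
$B=\frac12AF^*A^*$. Lemma \ref{L:Nodes}(a) gives $B+PB^*=SAA^*$. Combining this
with its adjoint, we get
$$B-PBP^*=SAA^*-PAA^*S^*.$$
The matrix $SK-PKS^*$ satisfies the same equation, whose solution is unique. So
$B=SK-PKS^*$, and for $\zeta\in\bT$,
$$(I-\zeta S)K(I-\zeta S)^*-(\zeta P-S)K(\zeta P-S)^*
=\tfrac12A\big(-\bar\zeta\,\Theta(\zeta)\big)A^*.$$
Let $(V',\tau')$ be a finite-dimensional model of a feasible operator, and let
$\mathsf P_\zeta$ be the spectral projections of $\tau'$. The last identity yields
$$\tr\big(K(X^*X-Y^*Y)\big)=\tfrac12\sum_\zeta
\tr\Big(\mathsf P_\zeta V'A\big(-\bar\zeta\,\Theta(\zeta)\big)
A^*V'^*\mathsf P_\zeta\Big).$$
Each term is non-negative. So the sum vanishes exactly when
$\mathsf P_\zeta V'A\Theta(\zeta)=0$ for all $\zeta$, that is, when
$V'(A\Theta b)=0$ for all $b$. This holds for $V_0$, and the left side does not
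depend on the model. Hence it holds for the fixed model of the maximal operator
$Q$. By \eqref{E:free}, $A\Theta b\in E^+$. Lemma \ref{L:Nodes}(a) says that
$(A\Theta b)\cdot\Xi=0$, and the claim follows.

\emph{Conclusion.} By the claim, \eqref{E:Theta} and Lemma \ref{L:Koszul},
$$r(\xi)=\dim\ker(2\sigma I-tF^*-pF)$$
whenever $\xi$ is not proportional to a node. The nodes lie on $\cW$, so
Proposition \ref{P:Values} gives $\cU=\cW\cap\bG$. This set is infinite, so the
problem is extremal.

Finally, let $\cW$ be irreducible and $N=\kappa(\cW)$. The uniqueness variety of an
extremal proper subproblem would lie in $\cW$, and so would equal $\cW$. That
contradicts Theorem \ref{T:Main}(ii).
\end{proof}

\section{Examples}\label{S:Examples}
We first show that both bounds in Theorem \ref{T:Main}(ii) are attained by minimal
scalar problems, which is the setting of \cite{DKS}.

\begin{example}\label{X:Cheb}
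Let $\mathsf T_k$ be the Chebyshev polynomial of degree $k$, and let
$\theta_i=\cos(i\pi/k)$, so that $\mathsf T_k(\theta_i)=(-1)^i$. We treat two cases
together:
\begin{enumerate}
\item[(A)] $k\ge2$, $\ \cos(\pi/k)<\beta<1$, $\ I=\{1,\dots,k-1\}$, $\ e=2$;
\item[(B)] $k\ge1$, $\ \beta=1$, $\ I=\{0,\dots,k\}$, $\ e=1$.
\end{enumerate}
In both cases $|I|=k+3-2e$. Write $\lambda(x,\eta)=(2x\eta/\beta,\eta^2)$. If $q$ is
a polynomial of degree at most $j$ with the parity of $j$, let $[q]_j$ be the
polynomial in $(s,p)$ whose value at $\lambda(x,\eta)$ is $\eta^jq(x)$. Put
$$f=[\mathsf T_k]_k,\qquad
w=\Big[\prod_{i\in I}(x-\theta_i)\Big]_{|I|},\qquad \cW=\{w=0\}.$$
Then $\cW$ is the union of the curves $\eta\mapsto\lambda(\theta_i,\eta)$, $i\in I$,
and is a distinguished variety of degree $|I|$. Fix $e$ distinct numbers
$\rho\in(0,1)$, and prescribe the values $(-1)^i\rho^k$ of $f$ at the $N=e|I|$
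nodes $\lambda(\theta_i,\rho)$. In case (A), $c(\cW)=0$ and
$\kappa(\cW)=2\deg\cW=N$. In case (B), $\cR\subset\cW$ and $\deg\cW=N$.

\emph{The uniqueness set is $\cW\cap\bG$.} The boundary $b\bG$ consists of the
points $\lambda(x,\eta)$ with $x\in[-\beta,\beta]$ and $\eta\in\bT$. The identity
$1-\mathsf T_k^2=k^{-2}(1-x^2)(\mathsf T_k')^2$ shows that
$|f|+\epsilon|w|^2\le1$ on $b\bG$ for small $\epsilon>0$. So $f$ and
$f+\epsilon w^2$ are solutions, and $\cU\subset\cW$.

Conversely, let $g$ be any solution. Choose weights $\gamma_i>0$ with sum one,
proportional to $\prod_{j\in I\setminus\{i\}}|\theta_i-\theta_j|^{-1}$, and put
$$h(\eta)=\sum_{i\in I}(-1)^i\gamma_i\,g(\lambda(\theta_i,\eta))
\qquad(\eta\in\bD).$$
The coefficient of $\eta^j$ in $g(\lambda(x,\eta))$ is a polynomial in $x$ of degree
at most $j$. The weighted sum is a multiple of a divided difference, so it
annihilates polynomials of degree at most $|I|-2$. Also
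$h(-\eta)=(-1)^kh(\eta)$. Hence $h(\eta)=\eta^{k+2-2e}h_1(\eta^2)$ with
$\|h_1\|_\infty\le1$. The data force $h_1(z)=z^{e-1}$ at $e$ points. By the maximum
principle or the Schwarz--Pick lemma this holds identically, so $h(\eta)=\eta^k$.
Since $\eta^k$ is an extreme point of the unit ball of $H^\infty(\bD)$, we get
$g(\lambda(\theta_i,\eta))=(-1)^i\eta^k$ for all $i\in I$. Thus $g=f$ on
$\cW\cap\bG$.

\emph{The problem is minimal.} Suppose that a proper subproblem is extremal. By
Theorem \ref{T:Main}(ii), its uniqueness variety is a proper subvariety of $\cW$.
It corresponds to a non-empty set $I'\subsetneq I$ that is invariant under
$i\mapsto k-i$. By Theorem \ref{T:Main}(i), the conditions with $i\in I'$ form an
extremal problem.

The sequence $((-1)^i)_{i\in I'}$ changes sign at most $|I|-3=k-2e$ times. So there
is a real polynomial $q_1$ of degree at most $k-2e$ with $(-1)^iq_1(\theta_i)>0$
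for $i\in I'$. There is also a real polynomial $q_2$ of degree at most $k$ whose
value at $\theta_i$ is $0$ for $i\in I'$ and $(-1)^i$ for $i\in I\setminus I'$.
After symmetrizing, both have the parity of $k$. The polynomial
$$g_1=[q_1]_{k-2e}\prod_\rho(p-\rho^2)(1-\rho^2p)+C\,[q_2]_k$$
vanishes at the nodes with $i\in I'$. On $b\bG$ each factor of the product equals
$p|p-\rho^2|^2$. So for large $C$ we have $\bar fg_1>0$ at all points of $b\bG$
where $|f|=1$. Then $\|f-\epsilon g_1\|_\infty<1$ for small $\epsilon>0$, which is
a contradiction.
\end{example}

Case (B) with $k=1$ gives the royal variety with two nodes. For general $k$ it
gives $\cW=\cR\cup\cW'$ with $N=k+1$ and $\kappa(\cW')=2k-2$. When $k\ge4$ we have
$\kappa(\cW')>N$. So if $\cR$ is a component of the uniqueness variety, the bound
on $\kappa$ can fail even for the remaining components.

The last example shows that Theorem \ref{T:Converse} needs matrix data.

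\begin{example}
Let $g_0$ be the form of degree $d=k-1$ that defines $\cW$ in case (A), normalized
as in Lemma \ref{L:HV}. For each $\zeta\in\bT$, the roots of
$g_0(\zeta,\cdot,\bar\zeta)$ are simple and lie in $(-1,1)$. The same is true of all
nearby normalized forms $g$ with $g(\xi^*)=\overline{g(\xi)}$. By Lemma \ref{L:HV}
and its proof, each of them is $\Delta_F$ with $\nu(F)<1$. We obtain a family of
distinguished varieties with $\kappa=2d$ whose real dimension is $d(d+3)/2$.

Scalar problems with $N$ nodes depend on $6N$ real parameters. By Lemma
\ref{L:Model} and the Tarski--Seidenberg theorem, solvability is a semialgebraic
condition on the data. Membership of a point in $\cU$ is expressed by the
solvability of problems with one more node, so it is semialgebraic too. Hence the
normalized equation of the uniqueness variety is a semialgebraic function of the
data, and its range has dimension at most $6N$.

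It follows that a generic member of our family is not the uniqueness variety of any
scalar problem with fewer than $d(d+3)/12$ nodes. For $d\ge22$ this exceeds the
$2d$ tangential conditions that suffice by Theorem \ref{T:Converse}.
\end{example}

\end{document}
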